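\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\mZ{{\mathbb Z}}
\def\mQ{{\mathbb Q}}
\def\mC{{\mathbb C}}
\def\mF{{\mathbb F}}
\def\fp{{\mathfrak p}}
\def\un{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Solvability and fusions of character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group $G$ fuses from a group $H$ if the character table of~$G$ can be obtained
by merging classes and characters of~$H$; equivalently, the class algebra of~$G$ is
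algebraically isomorphic to a central Schur ring over~$H$. S.~Humphries and K.~Johnson
(2008) showed that many simple groups do not fuse from abelian groups. We prove that no
nonsolvable group does. More generally, if $G$ fuses from an arbitrary group~$H$, then
$G$ is solvable if and only if $H$ is. Moreover, every nonabelian chief factor of~$G$
corresponds to a perfect section of~$H$ whose solvable radical is central.
\end{abstract}

\section{Introduction}\label{sec:intro}

All groups in this paper are finite. For a subset $X$ of a group~$H$ denote by $\un X$ the
sum of its elements in the group ring~$\mZ H$. A subring $\A$ of $\mZ H$ is a {\it Schur
ring}, or {\it S-ring}, if it is spanned by the elements $\un X$, where $X$ runs over a
partition of~$H$ that has $\{1\}$ as a class and is preserved by inversion. The classes
of this partition are the {\it basic sets} of~$\A$. The S-ring is {\it central} if it lies
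in the center of~$\mZ H$. The largest central S-ring is the {\it class algebra} $\C(H)$,
whose basic sets are the conjugacy classes. An {\it algebraic isomorphism} of two S-rings
is a bijection $X\mapsto X^\varphi$ between their basic sets such that the linear map
$\un X\mapsto\un{X^\varphi}$ is a ring isomorphism; this map is also denoted by~$\varphi$.

The character table of a group and the structure constants of its class algebra determine
each other. Passing to a central S-ring amounts to merging columns and rows of the table.
This operation was studied by K.~Johnson and J.~Smith~\cite{JS} under the name of fusion.
Its results are the supercharacter theories of P.~Diaconis and I.~Isaacs~\cite{DI}
(see~\cite{Hen}). It may happen that the merged table is again the character table of a
group.

\begin{definition}[see~\cite{HJ1}]
A group $G$ fuses from a group $H$ if the S-ring $\C(G)$ is algebraically isomorphic to a
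central S-ring over~$H$.
\end{definition}

The case of an abelian group $H$ was investigated by S.~Humphries and K.~Johnson
in~\cite{HJ1,HJ2}. They found many nonabelian groups that fuse from abelian ones, using
Camina pairs and Camina triples, and also $p$-groups that do not. It was shown
in~\cite{HJ2} that the property is not inherited by subgroups. As for nonsolvable groups,
it was proved in~\cite{HJ1} that a large class of simple groups do not fuse from abelian
groups. This left open whether there is a nonsolvable group, simple or not, that does.
Our main result settles this problem, and does so for all solvable groups~$H$.

\begin{theorem}\label{thm:main}
Suppose that a group $G$ fuses from a group~$H$. Then $G$ is solvable if and only if $H$
is solvable.
\end{theorem}

\begin{corollary}\label{cor:abelian}
A group that fuses from an abelian group is solvable. Equivalently, the group association
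scheme of a nonsolvable group never has the intersection numbers of a translation scheme.
\end{corollary}

The corollary can be compared with the recent examples of~\cite{HKK}, which show that the
group association scheme of a simple group need not be determined by its intersection
numbers. In Theorem~\ref{thm:main} one cannot replace central S-rings by arbitrary ones:
the class algebra of $A_5$ is algebraically isomorphic to a noncentral S-ring over a
solvable group (Remark~\ref{rem:A5}).

The proof of Theorem~\ref{thm:main} is organized as follows. An algebraic isomorphism
$\varphi$ takes every normal subgroup $U$ of~$G$ to a normal subgroup $U^\varphi$ of~$H$ of
the same order. This is enough for the necessity (Section~\ref{sec:nec}). For the
sufficiency we have to show that a nonabelian chief factor of~$G$ cannot correspond to a
solvable section of~$H$. This is contained in the following statement.

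\begin{theorem}\label{thm:chief}
Let $\varphi$ be an algebraic isomorphism from $\C(G)$ to a central S-ring over a
group~$H$, and let $U/L$ be a nonabelian chief factor of~$G$. Set $B=U^\varphi/L^\varphi$.
Then
\begin{enumerate}
\item[{\rm (1)}] the group $B$ is perfect,
\item[{\rm (2)}] every solvable normal subgroup of $B$ lies in the center of~$B$,
\item[{\rm (3)}] if $G$ is simple, then $H$ has no nontrivial solvable normal subgroup.
\end{enumerate}
\end{theorem}

The section $B$ carries a primitive central S-ring. In Section~\ref{sec:prim} we show that
a quotient of~$B$ of prime order~$p$, or a nontrivial normal $p$-subgroup of~$B$, imposes
strong congruences modulo~$p$ on such an S-ring. These congruences involve only the
structure constants, so they pass to the group~$U/L$. In Section~\ref{sec:proof} we see
that they fail there. The facts on simple groups needed for this are collected in
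Section~\ref{sec:aux}. They rest on a theorem of M.~Harris~\cite{Har}, and through it on
the classification of finite simple groups. The proof of statement~(3) does not use the
classification.

Not every solvable group fuses from an abelian one. In Section~\ref{sec:nilp} we obtain a
further restriction, which excludes, for example, the group~$S_4$.

\begin{theorem}\label{thm:nilp}
Suppose that a group $G$ fuses from a nilpotent group. Then for every prime~$p$ the number
of $p$-blocks of~$G$ is equal to the number of conjugacy classes of~$G$ contained
in~$O_{p'}(G)$.
\end{theorem}

We do not determine which solvable groups fuse from abelian groups, and we do not know
whether a nonabelian simple group can fuse from a group not isomorphic to it.

\medskip
For S-rings we use the terminology of~\cite{W,CMP}, and for characters and blocks that
of~\cite{I,N}. We also use the following notation.

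\medskip
The set of group elements that occur in an element $\xi$ of a group ring with nonzero
coefficient is denoted by $\supp(\xi)$.

\medskip
A union of basic sets of an S-ring $\A$ is called an {\it $\A$-set}, and an
{\it $\A$-group} if it is also a subgroup. The S-ring is {\it primitive} if the only
$\A$-groups are the trivial group and the whole group.

\medskip
For a field $k$ we write $k\A$ for the $k$-span of the elements $\un X$, where $X$ is a
basic set of~$\A$. An algebraic isomorphism $\varphi:\A\to\A'$ extends to an algebra
isomorphism $k\A\to k\A'$ under which the coefficient on $X$ becomes the coefficient
on~$X^\varphi$.

\section{Necessity in Theorem~\ref{thm:main}}\label{sec:nec}

Throughout this section $\varphi$ is an algebraic isomorphism from $\C(G)$ to a central
S-ring $\A$ over~$H$. For a union $X$ of conjugacy classes of~$G$, we denote by
$X^\varphi$ the union of the corresponding basic sets of~$\A$.

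Recall that if $L\le U$ are $\A$-groups, then they are normal in~$H$ because $\A$ is
central. The images in $U/L$ of the basic sets contained in~$U$ are the basic sets of a
central S-ring over $U/L$, denoted by $\A_{U/L}$. For normal subgroups $L\le U$ of~$G$,
the basic sets of $\C(G)_{U/L}$ are the orbits of~$G$ acting on $U/L$ by conjugation. The
next lemma is standard; we include the proof for completeness.

\begin{lemma}\label{lem:sections}
The mapping $U\mapsto U^\varphi$ is a bijection from the normal subgroups of~$G$ onto the
$\A$-groups, which preserves inclusions and orders. If $L\le U$ are normal subgroups
of~$G$, then $\varphi$ induces an algebraic isomorphism
$$
\C(G)_{U/L}\to\A_{U^\varphi/L^\varphi}.
$$
If $U/L$ is a chief factor of $G$, then both of these S-rings are primitive.
\end{lemma}

\begin{proof}
A ring isomorphism preserves the identity, so $\{1\}^\varphi=\{1\}$. For basic sets $X$
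and $Y$ of any S-ring, the coefficient of $1$ in $\un X\,\un Y$ equals $|X|$ if
$Y=X^{-1}$, and equals $0$ otherwise. Therefore $|X^\varphi|=|X|$. A nonempty set $X$ is a
subgroup if and only if $\un X^2=|X|\,\un X$. This proves the first statement.

Identify $\mZ[U/L]$ with the $\mZ$-span in $\mQ U$ of the elements $\un{uL}/|L|$,
$u\in U$, and do the same for $U^\varphi/L^\varphi$. Then the sums of the basic sets of
$\C(G)_{U/L}$ are the elements $\un{XL}/|L|$, where $X$ is a conjugacy class of~$G$
inside~$U$. Since $XL=\supp(\un X\,\un L)$, we have $(XL)^\varphi=X^\varphi L^\varphi$.
Thus $\varphi$ maps these elements bijectively onto the sums of the basic sets of
$\A_{U^\varphi/L^\varphi}$, as required. Finally, the $\A_{U^\varphi/L^\varphi}$-groups
are the images of the $\A$-groups lying between $L^\varphi$ and $U^\varphi$, and similarly
for $\C(G)_{U/L}$. This gives the last statement.
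\end{proof}

Now let $G$ be solvable. Then the factors of a chief series of~$G$ have prime power
orders. By Lemma~\ref{lem:sections}, the image of this series is a normal series of~$H$
with factors of the same orders. Hence $H$ is solvable, which proves the necessity in
Theorem~\ref{thm:main}.

\section{Primitive central S-rings}\label{sec:prim}

In this section we prove three congruences for a primitive central S-ring. For abelian
groups, statement~(1) below follows from the second Schur theorem on multipliers
\cite[Theorem~23.9]{W}, and our proof adapts the classical argument. Other parts of the
Schur--Wielandt theory were carried over to central S-rings in~\cite{CMP}.

Below $p$ is a prime, and $\fp$ is a maximal ideal of the ring of algebraic integers that
contains~$p$.

\begin{theorem}\label{thm:prim}
Let $\A$ be a primitive central S-ring over a group~$B$.
\begin{enumerate}
\item[{\rm (1)}] If $B$ has a normal subgroup of index~$p$, then
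$\supp(\xi^p)\subseteq\{1\}$ for all $\xi\in\mF_p\A$.
\item[{\rm (2)}] If $O_p(B)$ is not central in $B$, then the only idempotents of $\mF_p\A$
are $0$ and~$1$.
\item[{\rm (3)}] If $O_p(B)\ne 1$ and $e$ is an idempotent of $\mC\A$, then the
coefficients of $|B|e$ are algebraic integers, and either all or none of them belong
to~$\fp$.
\end{enumerate}
\end{theorem}

We need the following two well-known ways of producing $\A$-groups (see~\cite[\S23]{W}).

\begin{lemma}\label{lem:groups}
Let $\A$ be an S-ring over a group $B$ and $Y$ an $\A$-set. Then $\langle Y\rangle$ and
$\rad(Y)=\{x\in B:\ Yx=Y\}$ are $\A$-groups.
\end{lemma}

\begin{proof}
The group $\langle Y\rangle$ is the support of $(1+\un Y)^n$ for all large~$n$. The
coefficient of $x$ in $\un{Y^{-1}}\,\un Y$ equals $|Yx\cap Y|$, so $\rad(Y)$ is the set on
which this coefficient equals~$|Y|$. It remains to note that the coefficients of an
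element of~$\A$ are constant on basic sets.
\end{proof}

\begin{corollary}\label{cor:support}
Let $\A$ be a primitive S-ring over $B$, let $k$ be a field, and let $\xi\in k\A$. If
$\supp(\xi)$ lies in a proper subgroup of~$B$, then $\supp(\xi)\subseteq\{1\}$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
To prove statement~(1), let $M$ be a normal subgroup of index~$p$. Write
$$
\xi=\xi_0+\xi_1+\cdots+\xi_{p-1},
$$
where the summands are supported on the $p$ cosets of~$M$. Since $B/M$ is abelian, each
coset is a union of conjugacy classes. So every $\xi_i$ is central in $\mF_pB$, although
it need not belong to $\mF_p\A$. It follows that
$$
\xi^p=\xi_0^p+\xi_1^p+\cdots+\xi_{p-1}^p.
$$
The $p$th power of a coset of $M$ is~$M$. Hence $\supp(\xi^p)\subseteq M$, and we are done
by Corollary~\ref{cor:support}.

\medskip
To prove statement~(2), set $V=O_p(B)$ and $C=C_B(V)$. Then $C$ is a proper normal
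subgroup of~$B$. Let $e$ be an idempotent of $\mF_p\A$. Write $e=e_0+e_1$ with
$\supp(e_0)\subseteq C$ and $\supp(e_1)\subseteq B\setminus C$. Both summands are central.
The group $V$ acts on $B\setminus C$ by conjugation without fixed points. Every orbit has
size divisible by~$p$ and lies in one coset of~$V$. Therefore $e_1$ belongs to the kernel
of the natural epimorphism $\mF_pB\to\mF_p[B/V]$. This kernel is nilpotent because $V$ is
a $p$-group. Thus for large~$n$ we have
$$
e=e^{p^n}=e_0^{p^n}+e_1^{p^n}=e_0^{p^n}\in\mF_pC.
$$
By Corollary~\ref{cor:support} the idempotent $e$ is a scalar, and so it equals $0$
or~$1$.

\medskip
To prove statement~(3), again set $V=O_p(B)$. Since $e$ is a central idempotent of
$\mC B$, there is a set $\Sigma\subseteq\irr(B)$ such that
$$
|B|e=\sum_{h\in B}\sigma(h)h,\qquad\text{where}\quad
\sigma=\sum_{\theta\in\Sigma}\theta(1)\,\overline\theta.
$$
The function $\sigma$ is zero or a character, so its values are algebraic integers.
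Reduce a representation affording~$\sigma$ modulo~$\fp$. The residue of $\sigma(h)$ is the
sum of the traces of $h$ on the composition factors of the reduction. The normal
$p$-subgroup $V$ acts trivially on each of these factors. Hence
\begin{equation}\label{eq:period}
\sigma(hv)\equiv\sigma(h)\pmod{\fp},\qquad h\in B,\ v\in V.
\end{equation}
Set $Y=\{h\in B:\ \sigma(h)\in\fp\}$. This is an $\A$-set because $e\in\mC\A$.
By~\eqref{eq:period} the $\A$-group $\rad(Y)$ contains $V\ne1$. The primitivity of $\A$
implies that $\rad(Y)=B$. Thus $Y=\varnothing$ or $Y=B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chief}}\label{sec:proof}

Denote by $\A$ the image of $\C(G)$ under~$\varphi$. Set $N=U/L$ and $\B=\C(G)_N$. Then
$$
N=T_1\times\cdots\times T_m,
$$
where the groups $T_i$ are isomorphic to one nonabelian simple group~$T$ and are permuted
by~$G$. For any field $k$, the algebra $k\B$ consists of all $G$-invariant elements
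of~$kN$. By Lemma~\ref{lem:sections}, we have $|B|=|N|$, and $\B$ is algebraically
isomorphic to the primitive central S-ring $\A_B$ over~$B$.

The conclusions of Theorem~\ref{thm:prim} refer only to the multiplication, to the
coefficients on basic sets, and to the order of the group. All of these are preserved by
algebraic isomorphisms. So whenever $B$ satisfies the hypothesis of one of the statements
of that theorem, {\it its conclusion holds for the S-ring~$\B$}.

We begin with a consequence of the third congruence.

\begin{lemma}\label{lem:zero}
Suppose that $N$ has a $G$-invariant irreducible character $\chi$ such that $\chi(1)>1$
and $p$ does not divide $\chi(1)$. Then $O_p(B)=1$.
\end{lemma}

\begin{proof}
Since $\chi$ is $G$-invariant, the idempotent
$$
e=\frac{\chi(1)}{|N|}\sum_{g\in N}\chi(g^{-1})g
$$
belongs to $\mC\B$. The coefficient of $1$ in $|N|e$ is $\chi(1)^2$, which is not
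in~$\fp$. On the other hand, by Burnside's theorem a nonlinear irreducible character
vanishes at some element \cite[Theorem~3.15]{I}. So another coefficient of $|N|e$ is~$0$,
which is in~$\fp$. By statement~(3) of Theorem~\ref{thm:prim} this is possible only if
$O_p(B)=1$.
\end{proof}

Let us prove statement~(1). Assume that $B$ is not perfect. Then it has a normal subgroup
of prime index~$p$. Since $|B|=|T|^m$, the prime $p$ divides~$|T|$. By
Theorem~\ref{thm:simple} below, there is an $\aut(T)$-invariant element $\tau\in\mF_pT$
such that $\supp(\tau^p)\not\subseteq\{1\}$. Let $\tau_i$ be the image of $\tau$ in
$\mF_pT_i$. By the invariance of $\tau$, it does not depend on the choice of an
isomorphism $T\to T_i$. Consequently $G$ permutes the elements $\tau_i$, and
$$
\xi=\tau_1+\cdots+\tau_m\in\mF_p\B.
$$
The summands commute, so $\xi^p=\tau_1^p+\cdots+\tau_m^p$. A nonidentity element of~$T_1$
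therefore has the same coefficient in $\xi^p$ as in~$\tau_1^p$. Thus
$\supp(\xi^p)\not\subseteq\{1\}$, contrary to statement~(1) of Theorem~\ref{thm:prim}.

\medskip
To prove statement~(2), we first verify that $O_p(B)$ is central for every prime $p$
dividing~$|B|$. Suppose that $T$ has more than one $p$-block. Then so does~$N$. By
Lemma~\ref{lem:principal}, the principal block idempotent of~$N$ belongs to $\mF_p\B$, and
it is different from $0$ and~$1$. So $O_p(B)$ is central by statement~(2) of
Theorem~\ref{thm:prim}.

Suppose now that $T$ has only one $p$-block. Then $p=2$ and $T$ is $M_{22}$ or $M_{24}$ by
Theorem~\ref{thm:harris}. By Lemma~\ref{lem:mathieu}, the group $T$ has an
$\aut(T)$-invariant irreducible character $\psi$ of odd degree greater than~$1$. The
character $\psi\times\cdots\times\psi$ of $N$ satisfies the hypothesis of
Lemma~\ref{lem:zero}. Hence $O_2(B)=1$.

Thus the Fitting subgroup of $B$ is central. Let $R$ be a solvable normal subgroup of~$B$.
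Then $F(R)\le F(B)\le Z(B)$. The Fitting subgroup of a solvable group contains its own
centralizer, so
$$
R=C_R(F(R))\le F(R)\le Z(B),
$$
as required.

\medskip
To prove statement~(3), let $G$ be simple. Then $N=G$ and $B=H$. Let $p$ be a prime
divisor of $|H|=|G|$. Since
$$
\sum_{\chi\in\irr(G)}\chi(1)^2=|G|\equiv0\pmod p,
$$
some nonprincipal character $\chi\in\irr(G)$ has degree prime to~$p$. It is nonlinear
because $G$ is perfect. By Lemma~\ref{lem:zero} we obtain $O_p(H)=1$. Since $p$ was
arbitrary, $H$ has no nontrivial solvable normal subgroup.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity was proved in Section~\ref{sec:nec}. Let $H$ be solvable. Then no nontrivial
section of $H$ is perfect. By statement~(1) of Theorem~\ref{thm:chief}, all chief factors
of~$G$ are abelian, and so $G$ is solvable.
\end{proof}

Corollary~\ref{cor:abelian} follows because every S-ring over an abelian group is central,
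and the translation schemes are exactly the schemes of such S-rings.

\begin{remark}\label{rem:A5}
{\rm The group $G=A_5$ is the product of subgroups $A\cong A_4$ and $C\cong\mZ_5$ with
trivial intersection. The solvable group $A\times C$ acts regularly on~$G$ by the
permutations $x\mapsto a^{-1}xc$. These permutations preserve every relation
$\{(x,y):\ yx^{-1}\in K\}$, where $K$ is a conjugacy class of~$G$. So the group
association scheme of $G$ is a Cayley scheme over $A\times C$. The corresponding S-ring is
algebraically isomorphic to $\C(G)$, and by Theorem~\ref{thm:main} it is not central.}
\end{remark}

\section{Fusions of nilpotent groups}\label{sec:nilp}

Here we prove Theorem~\ref{thm:nilp}. Let $\varphi$ be an algebraic isomorphism from
$\C(G)$ to a central S-ring $\A$ over a nilpotent group~$H$. Write $H=P\times Q$, where
$P$ is the Sylow $p$-subgroup of $H$. Let $k$ be an algebraically closed field of
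characteristic~$p$.

We claim that every idempotent $e$ of $Z(kG)=k\C(G)$ is supported in $O_{p'}(G)$. Indeed,
$f=\varphi(e)$ is a central idempotent of $kH$. Let $f_0\in kQ$ be the image of $f$ under
the projection $H\to Q$. Then $f_0$ is central in $kH$. The element $f-f_0$ lies in the
kernel of the epimorphism $kH\to kQ$, and hence is nilpotent. So for large $n$ we have
$$
f=f^{p^n}=f_0^{p^n}\in kQ.
$$
By Lemma~\ref{lem:groups}, the support of $f$ generates an $\A$-group, and its order is
prime to~$p$. By Lemma~\ref{lem:sections}, this $\A$-group is the image of a normal
$p'$-subgroup of~$G$. That subgroup contains $\supp(e)$, which proves the claim.

It follows that $Z(kG)$ has the same idempotents as its subalgebra
$$
E=Z(kG)\cap kO_{p'}(G).
$$
This is a subalgebra of the commutative semisimple algebra $Z(kO_{p'}(G))$. Hence $E$ is a
direct sum of copies of~$k$, and the number of its primitive idempotents equals $\dim E$.
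The former number is the number of $p$-blocks of~$G$. The latter is the number of
conjugacy classes of $G$ contained in~$O_{p'}(G)$.\qed

\medskip
For example, the group $S_4$ has three $3$-blocks: the principal block and two blocks of
defect zero. However, $O_{3'}(S_4)$ is the Klein group, which consists of two conjugacy
classes. So $S_4$ does not fuse from a nilpotent group.

\section{Auxiliary statements on simple groups}\label{sec:aux}

The aim of this section is the following theorem, which was used in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:simple}
Let $T$ be a nonabelian simple group and $p$ a prime divisor of~$|T|$. Then there is an
$\aut(T)$-invariant element $\tau\in\mF_pT$ such that
$\supp(\tau^p)\not\subseteq\{1\}$.
\end{theorem}

The groups with a single $p$-block were determined by M.~Harris~\cite{Har}. We need only
the following special case of his result.

\begin{theorem}[Harris]\label{thm:harris}
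Let $T$ be a nonabelian simple group and $p$ a prime divisor of~$|T|$. Then $T$ has at
least two $p$-blocks, unless $p=2$ and $T$ is one of the Mathieu groups $M_{22}$
and~$M_{24}$.
\end{theorem}

The facts on the two exceptional groups in the next lemma are read off from their
character tables in~\cite{Atlas}.

\begin{lemma}\label{lem:mathieu}
Let $(T,\ell,d)$ be one of the triples $(M_{22},5,21)$ and $(M_{24},11,23)$. Then
\begin{enumerate}
\item[{\rm (1)}] the elements of order $\ell$ in $T$ form a single conjugacy class, and
the centralizer of such an element has order~$\ell$,
\item[{\rm (2)}] $T$ has a unique irreducible character of degree~$d$; in particular, this
character is $\aut(T)$-invariant.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:principal}
For any group $N$, the principal block idempotent of $N$ in characteristic~$p$ belongs to
$\mF_pN$ and is $\aut(N)$-invariant. It equals $1$ only if $N$ has a single $p$-block.
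\end{lemma}

\begin{proof}
Let $k$ be the algebraic closure of $\mF_p$. The idempotent in question is the only
primitive idempotent of $Z(kN)$ whose coefficients sum to~$1$. This description is
invariant under the automorphisms of $N$ and under the Frobenius automorphism of~$k$. The
last statement holds because the block idempotents are orthogonal and sum to~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Suppose that $T$ has at least two $p$-blocks. Take $\tau$ to be the principal block
idempotent. By Lemma~\ref{lem:principal}, it is an $\aut(T)$-invariant element of
$\mF_pT$ other than $0$ and~$1$. So $\tau^p=\tau$ is not a scalar, and we are done.

By Theorem~\ref{thm:harris}, it remains to consider the case where $p=2$ and $T$ is
$M_{22}$ or~$M_{24}$. Take $\tau$ to be the sum of all involutions of~$T$. Let $g$ be an
element of the order $\ell$ given in Lemma~\ref{lem:mathieu}. The coefficient of $g$ in
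$\tau^2$ is the residue modulo~$2$ of the number of involutions $x$ for which $xg$ is also
an involution. These are exactly the involutions that invert~$g$.

By statement~(1) of Lemma~\ref{lem:mathieu}, the element $g$ is conjugate to $g^{-1}$, and
the elements inverting it form a coset of $C_T(g)=\langle g\rangle$. If $x$ is in this
coset, then $x^2\in\langle g\rangle$ is both centralized and inverted by~$x$. Since $\ell$
is odd, this gives $x^2=1$. Thus exactly $\ell$ involutions invert~$g$, and so
$g\in\supp(\tau^2)$.
\end{proof}

\end{document}
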